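\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\usepackage{hyperref}

\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\K{\mathbf K}
\def\GG{\mathbf G}
\def\MM{\mathbf M}
\def\ZZ{\mathbf Z}
\def\CCC{\mathcal C}
\def\OO{\mathcal O}
\def\aaa{\mathfrak a}
\def\cc{\mathfrak c}
\def\oo{\mathfrak o}
\def\hh{\mathsf h}
\def\sa{\mathsf a}
\def\sbb{\mathsf b}
\def\RR{\mathsf R}
\def\one{\mathbf 1}
\def\tild{\widetilde}
\def\bs{\backslash}
\def\Ad{\operatorname{Ad}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Res{\operatorname{Res}}
\def\vol{\operatorname{vol}}
\def\disc{\operatorname{disc}}
\def\dist{\operatorname{dist}}
\def\trace{\operatorname{trace}}
\def\Re{\operatorname{Re}}
\def\ab{\mathrm{ab}}
\def\re{\mathrm{re}}
\def\norm#1{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
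\numberwithin{equation}{section}

\begin{document}

\title{The Twisted Trace Formula beyond Integrable Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted Arthur--Selberg trace formula is known to converge absolutely for test functions whose derivatives lie in $L^1$. We study it in $L^p$ for $p>1$. For every twisted group we determine exactly the $p$ for which the non-elliptic part of the geometric side converges absolutely. If the derived group is almost simple, automorphic characters are the only obstruction to extending the whole formula to some $p>1$, and the regular elliptic classes account for them. For cyclic base change of $\GL(n)$, $n\ge3$, the formula with the characters removed holds in the optimal range $p<2n/(2n-1)$. As an application, we continue the geometric side for basic functions past the range where they are integrable.
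\end{abstract}

\keywords{Twisted trace formula, absolute convergence, spherical functions, Beyond Endoscopy}
\subjclass[2020]{11F72, 11F70, 22E55}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\Q$, and let $\tild G$ be a component of a reductive group with identity component $G$. The twisted trace formula \cite{LW} equates a sum over conjugacy classes in $\tild G(\Q)$ with a sum-integral over automorphic representations. It was established for test functions of compact support. The functions whose traces are automorphic $L$-functions are not compactly supported, and they decay more slowly as the variable $s$ moves to the left. One therefore wants to know how slowly a test function may decay.

In the untwisted case, Finis, Lapid and M\"uller \cite{FLM,FL11,FL16} extended both sides to the space of functions with all derivatives in $L^1$. Parab \cite{Par} took up the twisted case. His geometric theorem assumes a Root Cone Lemma and restricts the truncation parameter $T$ to a line. Wakatsuki \cite{Wak} has removed both restrictions, corrected the accompanying decay estimate, and refined the expansion by geometric conjugacy classes. M\"uller and Wakatsuki \cite{MW} have given a complete proof for the spectral side.

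All of these theorems stop at $L^1$, and for a good reason: the trivial representation contributes $\int f$. This paper describes what lies beyond. Let $\CCC^p$ be the space of test functions with all derivatives in $L^p$ modulo the centre, so that $\CCC^1$ is the space used above. For a proper parabolic subgroup $P=M_PN_P$ put
\begin{equation}\label{qP}
q_P=\sup_\mu\frac{2+2\sa(\mu)}{\sbb_P(\mu)},\qquad
\sa(\mu)=\frac12\sum_{\alpha\text{ in }G}|\langle\alpha,\mu\rangle|,\qquad
\sbb_P(\mu)=\sum_{\alpha\text{ in }N_P}|\langle\alpha,\mu\rangle|.
\end{equation}
Here $\alpha$ runs over the absolute roots of a maximal torus of $M_P$, and $\mu$ over its cocharacters over $\overline\Q$ that are not central in $G$. Let $q_{\tild G}$ be the maximum of $q_P$ over the proper parabolic subsets $\tild P$, and let $p_{\tild G}$ be the conjugate exponent.

Our main result is Theorem~\ref{sharp}: \emph{for $p>1$, the non-elliptic part of the geometric side converges absolutely on $\CCC^p$ if and only if $p<p_{\tild G}$.} It needs no hypothesis on $\tild G$. When the derived group is almost $\Q$-simple, Theorem~\ref{simple} treats the other classes. For some $p>1$, the singular classes converge absolutely on $\CCC^p$, and the regular elliptic part minus the contribution of the characters extends continuously to $\CCC^p$. Section~\ref{sec:spec} has the matching spectral statements, and the optimal range for base change of $\GL(n)$. Section~\ref{sec:app} applies the results to basic functions.

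These theorems rest on a stronger form of the $L^1$ theorem, Theorem~\ref{L1}, which we prove in full. It allows a growing weight on the automorphic quotient, holds for every $T$, and refines the expansion by conjugacy at any finite set of places. Such classes are close to the $(G,S)$-classes of Arthur \cite{A86}, and are finer than those of \cite{FL16,Wak}. As in \cite{FL11,FL16,Par,Wak} we estimate one Bruhat cell at a time, and as in \cite{Wak} we avoid the Root Cone Lemma by varying an exponent in the Weyl polytope.

That the trivial representation should cancel against the regular elliptic part is a proposal of Frenkel, Langlands and Ng\^o \cite{FLN}. For $\GL(2)$ it has been carried out by Poisson summation, with much more precise conclusions than ours, by Altu\u g \cite{Alt} and others \cite{EEKW,Che}. Dang and Li \cite{DL} prove a related archimedean asymptotic for periodic flat tori. Our proof of Theorem~\ref{simple} uses adelic mixing \cite{GMO}, Nevo's spectral transfer argument \cite{Nev}, and a sieve in the manner of Gorodnik and Nevo \cite{GN}. The exponent \eqref{qP} is an adelic analogue of an exponent of Benoist and Kobayashi \cite{BK}; the added $2$ comes from the sum over primes.

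We do not find the best exponent for the singular elliptic classes, nor for the discrete spectrum of a general group. We also do not track the dependence of the constants on the level, for which see \cite{Wak}.

\section{Notation}

We mostly follow \cite{LW}. Number fields are covered by restriction of scalars, and we assume that $G$ is not a torus. Write $\tild G=G\delta_0$, where $\delta_0\in\tild G(\Q)$ and $\theta=\Ad(\delta_0)$ preserves a minimal parabolic subgroup $P_0$ and its Levi factor $M_0$. Fix a maximal compact subgroup $\K=\K_\infty\K_f$ admissible relative to $M_0$, an open subgroup $K\subset\K_f$, a unitary character $\omega$ of $G(\A)$ trivial on $A_GG(\Q)$, and a finite set $S$ of places containing $\infty$.

\begin{itemize}
\item Parabolic subgroups are standard unless we say otherwise. If $\theta(P)=P$, then $\tild P=P\delta_0$ and $\tild M_P=M_P\delta_0$. We write $P(\A)^1=M_P(\A)^1N_P(\A)$.
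\item $\GG=A_G\bs G(\A)\cong G(\A)^1$ and $\tild\GG=\GG\delta_0$. The images in $\GG$ of $M_P(\A)$ and of the adelic points of the connected centre are $\MM_P$ and $\ZZ$. The space $X_G=G(\Q)\bs\GG$ has volume $1$.
\item Functions on $\GG$ and on $\tild\GG$ are identified through $g\mapsto g\delta_0$. Our test functions live on $\tild\GG$; they are the functions $f^1$ of \cite{Par}.
\item $\aaa_0$ and $\aaa_P$ stand for $\aaa_0^G$ and $\aaa_P^G$, with a Euclidean norm invariant under $\theta$ and the Weyl group $W$. We have the Iwasawa projection $H:\GG\to\aaa_0$ and its section $X\mapsto e^X$. We put $\aaa_{\tild P}=\aaa_P^\theta$, $a_{\tild P}=\dim\aaa_{\tild P}$, $A_{\tild M_P}=\exp\aaa_{\tild P}$ and $r=\dim\aaa_0$.
\item $\Delta$ is the set of simple roots and $\varpi_\alpha$ are the fundamental weights. The same objects for $M_P$ are $\Delta^P$ and $\varpi_\alpha^P$. A tilde on a weight denotes its average over the $\theta$-orbit. The half sum of positive roots is $\rho=\rho_0^P+\rho_P$.
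\item For $w\in W$, with rational representative $n_w$, $Q(w)$ is the smallest standard parabolic subgroup containing $n_w$.
\item $\Xi_P(g)=\int_\K e^{\rho_P(H(kg))}dk$, and $\Xi=\prod_v\Xi_v$ is the product of the local Harish-Chandra functions.
\item $\hh(y)\ge1$, for $y$ in $\GG$ or $\tild\GG$, is the product over all places of bi-$\K$-invariant norms of $y$ in $\Ad\oplus\Ad^*$. We take operator norms at the finite places and a Hilbert--Schmidt norm at $\infty$. We put $\hh_X(x)=\inf_{\gamma\in G(\Q)}\hh(\gamma x)$ and $X_G(L)=\{x\in X_G:\hh_X(x)\le L\}$, where always $L\ge2$.
\end{itemize}

The letters $c$ and $C$ denote small and large positive constants, which depend only on $\tild G$ and $S$ and may change from line to line. Implied constants may depend also on $K$, $T$, $\omega$ and given compact sets, but never on the test function.

\section{Preliminaries}

\subsection{The spaces $\CCC^p$ and $\CCC_w$}

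Test functions are smooth and right $K$-invariant. We write $f*D$ for the right derivative of $f$ by an element $D$ of the universal enveloping algebra. For $1\le p<\infty$, the Fr\'echet space $\CCC^p$ is defined by the finiteness of the seminorms
\[
\Big(\int_{\ZZ\bs\GG}\Big(\int_\ZZ|f*D|(zg)\,dz\Big)^pdg\Big)^{1/p}.
\]
By the Sobolev inequality these spaces increase with $p$.

By a \emph{weight} we mean one of the functions $1$, $\Xi$, $\Xi_P$, $\hh^{-\delta}$ with $0<\delta\le1$, or (if $P_0\ne G$)
\[
w_{\tild G}=(1+\log\hh)^r\sum_{\tild P\ne\tild G}\Xi_P.
\]
A weight $w$ is bi-$\K$-invariant and $\ZZ$-invariant, and $w(gu)\ll\hh(u)^Cw(g)$ for all $g,u$. In particular $w\gg\hh^{-C}$. The space $\CCC_w$ is defined by the seminorms $\int|f*D|\,w$. By H\"older's inequality, $\CCC^p\subset\CCC_w$ continuously if $w\in L^q(\ZZ\bs\GG)$ and $1/p+1/q=1$. Compactly supported functions are dense in all these spaces.

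Fix a large integer $m$. Let $F=\sum_D|f*D|$, where $D$ runs over a basis of the operators of order at most $m$. Put $\norm f_w=\int Fw$ and $\norm f=\int F$. The right derivatives of $\log\hh$ are bounded. So a smooth partition of unity in $\log\hh$ gives, for $f\in\CCC_w$,
\begin{equation}\label{dyadic}
f=\sum_{j\ge1}f_j,\qquad f_j\in\CCC^1,\qquad \hh\asymp e^j\text{ on }\operatorname{supp}f_j,\qquad\sum_j\norm{f_j}_w\ll\norm f_w .
\end{equation}

Call $\phi\ge0$ \emph{tame} if it is smooth and bi-$\K$-invariant on $\GG$, if $|\phi*D|\ll_D\phi$, and if $\phi(ugv)\ll\phi(g)$ for $u,v$ in any compact set. Estimates for tame functions will depend only on these implied constants. Let $\beta$ be a large negative power of a height on $G(\A)^1$, defined like $\hh$ but with a faithful representation. Put
\[
f^\flat=F*\beta,\qquad f^\sharp(g)=\int_\K f^\flat(kg)\,dk .
\]

\begin{lemma}\label{major}
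Let $f\in\CCC_w$. Then $f^\sharp$ is tame, with constants independent of $f$, and $\int f^\sharp w\ll\norm f_w$. For $u$ in a compact set and $D$ of order at most $m-\dim G$,
\[
|f*D|(yu)+f^\flat(yu)\ll f^\flat(y),\qquad\int_\K|f*D|(k^{-1}u^{-1}yuk)\,dk\ll f^\sharp(y).
\]
\end{lemma}

\begin{proof}
We have $\beta(gu)\ll\beta(g)$, $|\beta*D|\ll\beta$ and $\int\beta\hh^C<\infty$. Together with the local Sobolev inequality this gives everything, once we know that $f^\sharp(ug)\ll f^\sharp(g)$. For $u$ in a compact set, the Cartan projections of $ug$ and $g$ agree outside a fixed finite set of places, and differ by a bounded amount at those places \cite[\S5]{Ben}. Hence $ug\in\K g\Omega$ for a fixed compact set $\Omega$, and the inequality follows.
\end{proof}

\subsection{Reduction theory}

An integral of a nonnegative function over $P(\Q)\bs\GG$ is bounded by the integral over a Siegel set
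\begin{equation}\label{siegel}
x=pe^Xk,\qquad p\in\Omega_0,\quad k\in\K,\quad\alpha(X)\ge-C\ \ (\alpha\in\Delta^P),
\end{equation}
against $e^{-2\rho(X)}dp\,dX\,dk$. Here $\Omega_0\subset P_0(\A)^1$ is compact. We call such an $X$ \emph{$P$-positive}. For a fixed sufficiently regular $T_1$ we have the partition \cite[Lemma 6.4]{A78}
\begin{equation}\label{partition}
\sum_{Q\subset P}\ \sum_{\xi\in Q(\Q)\bs P(\Q)}F^Q(\xi x,T_1)\,\tau_Q^P(H(\xi x)-T_1)=1 .
\end{equation}
Modulo $Q(\Q)$, the function $F^Q(\cdot,T_1)$ is supported on points $pe^Xk$ with $\alpha(X)$ bounded for $\alpha\in\Delta^Q$.

We use some standard properties of heights. The set $X_G(L)$ is compact and $\K$-stable, and its complement has volume $\ll L^{-c}$. For $\Omega$ compact,
\begin{equation}\label{heights}
\hh(e^X)\ll e^{C\norm X},\qquad e^{\varpi_\alpha(H(x))}\ll\hh_X(x)^C,\qquad\#\big(G(\Q)\cap x\Omega x^{-1}\big)\ll\hh_X(x)^C .
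\end{equation}

\subsection{The regular representation}

Let $\RR$ be the right regular representation on $L^2(X_G)$, and put $(\tild\RR(y)\Phi)(x)=(\omega\Phi)(\delta_0^{-1}xy)$. The kernel of $\tild\RR(f)$ on the diagonal is $k_f(x)=\omega(x)\sum_{\gamma\in\tild G(\Q)}f(x^{-1}\gamma x)$.

Let $G^{\rm sc}$ be the simply connected cover of the derived group, and let $\Pi$ be the projection onto the $G^{\rm sc}(\A)$-invariant functions. Its image is spanned by the automorphic characters $\chi$ of $\GG$. Put $k_f^{\ab}(x)=\sum_\chi(\tild\RR(f)\chi)(x)\overline{\chi(x)}$ and
\[
J_{\ab}(f)=\int_{X_G}k_f^{\ab}(x)\,dx=\sum_{\chi\circ\theta=\omega\chi}\ \int_\GG f(g\delta_0)\chi(g)\,dg .
\]
Applying a parametrix \cite[Lemma 4.1]{A78} twice, we can write any smooth right $K'$-invariant function $h$ as a finite sum
\begin{equation}\label{param}
h=\sum_i(h*D_i)*\varphi_i*\varphi_i' .
\end{equation}
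Here the $D_i$ are fixed, and $\varphi_i,\varphi_i'$ are fixed continuous compactly supported functions at $\infty$, tensored with $\vol(K')^{-1}\one_{K'}$. With Bessel's inequality, this shows that the series for $k_f^{\ab}$ converges absolutely and uniformly, and that $|k_f^{\ab}|\ll\norm f$.

\begin{lemma}\label{mixing}
Suppose that the derived group of $G$ is almost $\Q$-simple. There is $\eta>0$ with the following property. Let $\phi$ be tame and integrable, and put $\mathcal E(\phi)=(\int\phi)^{1-\eta}(\int\phi\,\Xi)^\eta$.
\begin{enumerate}
\item If $|h|\le\phi$, then $\tild\RR(h)(1-\Pi)$ has norm at most $\mathcal E(\phi)$.
\item If $h$ is right invariant under an open subgroup $K'\subset\K_f$, and $|h|,|h*D_i|\le\phi$, then
\[
\int_{X_G(L)}(k_h-k_h^{\ab})(x)\,dx\ll L^C\vol(K')^{-1}\mathcal E(\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mathbf H=G^{\rm sc}(\A)$. We use the automorphic bound of Gorodnik, Maucourant and Oh \cite[\S1]{GMO}, which rests on \cite{Clo,Oh}: there is $q<\infty$ such that a dense set of vectors orthogonal to the constants in $L^2(G^{\rm sc}(\Q)\bs\mathbf H)$ has matrix coefficients in $L^q(\mathbf H)$.

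Let $\pi$ be the restriction of $\RR$ to $\ker\Pi$. Disintegrate $X_G$ along the orbits of $\mathbf H$, which are closed. Then $\pi|_{\mathbf H}$ embeds in a direct integral of copies of the representation just described, twisted by automorphisms $\Ad(x)$. So for large $n$ the restriction of $\sigma=\pi^{\otimes n}\otimes\bar\pi^{\otimes n}$ to $\mathbf H$ is weakly contained in the regular representation \cite[Theorem 1]{CHH}. The map $\mathbf H\to\GG$ has compact kernel, and its image is closed and normal with abelian quotient. Hence $\sigma$ is weakly contained in the representation induced from its restriction to that image, and therefore in $L^2(\GG)$. Convolution by $\phi$ has norm at most $\int\phi\,\Xi$ on $L^2(\GG)$. So for unit vectors $u,v$,
\[
\int\phi(g)\,|\langle\pi(g)u,v\rangle|^{2n}dg\le\int\phi\,\Xi .
\]
H\"older's inequality gives (1) with $\eta=1/(2n)$, because $\tild\RR(\delta_0)$ is unitary and commutes with $\Pi$.

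(2) Let $\psi_L$ be multiplication by $\one_{X_G(L)}$. Let $\varphi=\omega\varphi_i$ and $\varphi'=\omega\varphi_i'$. By \eqref{heights}, the squared Hilbert--Schmidt norm of $\RR(\varphi)\psi_L$ is $\ll L^C\vol(K')^{-1}$, and likewise for $\varphi'$. So the trace norm of
\[
\RR(\varphi)\RR(\varphi')\psi_L=\RR(\varphi)\psi_{CL}\cdot\RR(\varphi')\psi_L
\]
obeys the same bound. By \eqref{param} and (1), the trace norm of $\psi_L\tild\RR(h)(1-\Pi)\psi_L$ is $\ll L^C\vol(K')^{-1}\mathcal E(\phi)$. Its kernel is continuous on $X_G(L)^2$, so its trace is the integral in question.
\end{proof}

\section{The geometric side}

\subsection{Statement of the results}

A \emph{coarse class} $\oo\subset\tild G(\Q)$ consists of the elements whose semisimple part lies in a given $G(\Q)$-conjugacy class. A \emph{class} is a pair $\cc=(\oo,\OO)$, where $\OO$ is a $G(\Q_S)$-conjugacy class in $\tild G(\Q_S)$. We put
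\begin{align*}
k_{\tild P,\cc}(x)&=\omega(x)\sum_{\gamma\in\tild M_P(\Q)\cap\oo}\ \int_{N_P(\A)}f(x^{-1}\gamma nx)\,\one_\OO\big((\gamma n)_S\big)\,dn,\\
k_\cc^T(x)&=\sum_{\tild P}(-1)^{a_{\tild P}}\sum_{\xi\in P(\Q)\bs G(\Q)}\hat\tau_{\tild P}(H(\xi x)-T)\,k_{\tild P,\cc}(\xi x),
\end{align*}
and $J_\cc^T(f)=\int_{X_G}k^T_\cc$. Summing over $\OO$ gives the usual $k_\oo^T$ and $J_\oo^T$, and summing over all $\cc$ gives $J^T$.

By Lemma~\ref{boundary} below and weak approximation in $N_P$, only pairs such that $\OO$ meets $\oo$ contribute. Almost every point of $\gamma N_P(\Q_S)$ lies in the geometric class induced from $\gamma$. So the kernels attached to geometric classes in \cite{Hof,FL16,Wak} are finite sums of ours.

\begin{theorem}\label{L1}
For all $T\in\aaa_0$ and $f\in\CCC^1$,
\[
\sum_\cc\int_{X_G}|k_\cc^T(x)|\,\hh_X(x)^c\,dx\ll\norm f .
\]
Each $J_\cc^T(f)$ is a polynomial in $T$ of degree at most $a_{\tild P_0}$.
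\end{theorem}

For $y\in\tild M_P$ put $d_P(y)=\det(1-\Ad(y)^{-1}\mid\operatorname{Lie}N_P)$. An element of $\tild G(\Q)$ is \emph{non-elliptic} if it is conjugate to some $\gamma\in\tild M_P(\Q)$ with $P\neq G$ and $d_P(\gamma)\ne0$. Equivalently, the connected centralizer of its semisimple part has a split central torus that is not central in $G$.

Let $\disc(y)$ be the lowest coefficient of $\det(t+1-\Ad y)$ that does not vanish identically on $\tild G$. We call $y$ \emph{regular} if $\disc(y)\ne0$, and \emph{singular} otherwise. A regular element is semisimple, and its connected centralizer is a torus. All these properties depend only on the coarse class. A regular elliptic class meets no proper parabolic subset, so these classes contribute
\[
J_{\re}(f)=\int_{X_G}\omega(x)\sum_{\gamma\text{ regular elliptic}}f(x^{-1}\gamma x)\,dx .
\]
If $P_0=G$, all classes are elliptic and the next theorem is to be ignored.

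\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item For every $T$, the expression
\[
\sum_{\cc\text{ non-elliptic}}\ \int_{X_G}|k^T_\cc(x)|\,dx
\]
is a continuous seminorm on $\CCC_{w_{\tild G}}$, and on $\CCC^p$ for $1\le p<p_{\tild G}$.
\item Let $p>1$ and $p\ge p_{\tild G}$, and let $T$ be sufficiently regular. Then this expression is unbounded on a bounded subset of $\CCC^p$ consisting of compactly supported functions. If $\omega=1$, so is the sum of $J_\oo^T(f)$ over the regular non-elliptic $\oo$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{simple}
Suppose that the derived group of $G$ is almost $\Q$-simple. There are $\delta>0$ and $p_1>1$, independent of $K$, such that $\CCC^p\subset\CCC_{\hh^{-\delta}}$ for $p<p_1$ and the following holds for every $T$.
\begin{enumerate}
\item The sum of $\int_{X_G}|k_\cc^T|$ over all $\cc$ that are not regular elliptic is a continuous seminorm on $\CCC_{\hh^{-\delta}}$.
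\item The linear form $J_{\re}-J_{\ab}$ extends continuously to $\CCC_{\hh^{-\delta}}$.
\item The linear form $J^T$ extends continuously to $\CCC^p$ for some $p>1$ if and only if $J_{\ab}$ vanishes on $\CCC^1$.
\end{enumerate}
\end{theorem}

For example, $J_{\ab}=0$ if $\theta=1$ and $\omega\ne1$. Some simplicity hypothesis is needed, since $p_{\tild G}=1$ for the untwisted group $\SL(2)\times\SL(2)$.

\subsection{Auxiliary estimates}

\begin{lemma}\label{cone}
Let $Q$ be a parabolic subgroup, $V\in\aaa_0$ and $E\ge0$. Suppose that $\rho(V)\le E$, that $\alpha(V)\ge-E$ for $\alpha\in\Delta^Q$, and that $\varpi_\alpha(V)\ge-E$ for $\alpha\notin\Delta^Q$. Then $\norm V\ll E$.
\end{lemma}

\begin{proof}
These roots and weights form a basis of $\aaa_0^*$, in which $\rho=\rho_0^Q+\rho_Q$ has strictly positive coordinates.
\end{proof}

\begin{lemma}\label{bruhat}
Let $\phi$ be tame, let $X$ be $P$-positive for a parabolic subset $\tild P$, and let $w\in W$ satisfy $Q(w)\subset P$. Then
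\[
I=\sum_{\gamma\in\tild M_P(\Q)\cap P_0n_wP_0\delta_0}\ \int_{N_P(\A)}\phi(e^{-X}\gamma ne^X)\,dn
\]
satisfies both
\[
I\ll e^{2\rho(X)}\int\phi\,\Xi_P\qquad\text{and}\qquad I\ll e^{2\rho(X)-c\dist(X,\,\aaa_{Q(w)}^\theta)}\int\phi .
\]
\end{lemma}

\begin{proof}
Put $Q=Q(w)$ and $Y=\theta X$. Then $Y$ is $P$-positive and $\rho(Y)=\rho(X)$. Let
\[
\Phi(Z)=\int_{P_0(\A)^1}\phi(e^Zp)\,dp,\qquad\psi(Z)=e^{2\rho(Z)}\Phi(Z-X).
\]
The function $\Phi$ is the density of the image of $\phi\,dg$ under $H$. Both $\Phi$ and $\psi$ change by a bounded factor under bounded translations.

Let $N^w=N_0\cap n_w^{-1}\overline{N}_0n_w\subset M_Q$. The elements $\gamma$ are uniquely $bn_w\nu\delta_0$, with $b\in(P_0\cap M_P)(\Q)$ and $\nu\in N^w(\Q)$. A bounded fundamental domain for the group of the $b$ in $P_0(\A)^1\cap M_P(\A)$ stays bounded under conjugation by $e^{-X}$. So tameness lets us replace the sum over $b$ by an integral:
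\[
I\ll\sum_\nu\int_{P_0(\A)^1}\phi(e^{-X}pn_w\nu e^Y)\,dp=\sum_\nu\psi\big(H(n_w\nu e^Y)\big).
\]
In the same way the sum over $\nu$ is comparable to an integral over $N^w(\A)$. Conjugate the variable by $e^Y$, and return to a sum. This gives
\[
I\ll e^{\langle\rho-w^{-1}\rho,Y\rangle}\sum_\nu\psi\big(wY+H(n_w\nu)\big).
\]
The last sum is at most the value at $x=1$ of $\sum_\xi\psi(wY+H(\xi x))$, where $\xi$ runs over $(P_0\cap M_Q)(\Q)\bs M_Q(\Q)$. This function of $x$ changes by a bounded factor near $1$. So its value at $1$ is bounded by a constant times its integral over $M_Q(\Q)\bs M_Q(\A)^1$. We unfold this integral and use $wY-Y\in\aaa_0^Q$. The result is
\[
I\ll e^{2\rho(X)-\langle\rho-w^{-1}\rho,Y\rangle}\int_{Y-X+\aaa_0^Q}\Phi(Z)\,dZ .
\]
Thickening the domain of integration, we get for each fixed $\lambda\in\aaa_Q^*$
\begin{equation}\label{slice}
I\ll e^{2\rho(X)-\langle\rho-w^{-1}\rho,Y\rangle-\lambda(Y-X)}\int_\GG\phi(g)e^{\lambda(H(g))}dg .
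\end{equation}
The form $\rho-w^{-1}\rho$ is a combination of $\Delta^Q$ with strictly positive coefficients \cite[Lemma 2.2]{FL11}. The choice $\lambda=\rho_P$, which is $\theta$-invariant, gives the first bound.

For the second, take $\lambda=0$, or $\lambda=2\rho_{P'}$ with $P'\supset Q$ maximal. In the latter case $\lambda$ is a positive multiple of some $\varpi_\alpha$ with $\alpha\notin\Delta^Q$. In both cases $\int_\K e^{\lambda(H(kg))}dk=1$, so the integral in \eqref{slice} is $\int\phi$. Hence $I\ll e^{2\rho(X)-cE}\int\phi$, where
\[
E=1+\sum_{\alpha\in\Delta^Q}|\alpha(Y)|+\sum_{\alpha\notin\Delta^Q}\max\big(0,\varpi_\alpha(Y-X)\big).
\]
Lemma~\ref{cone} with $V=X-Y$ gives $\norm{X-\theta X}\ll E$. Then $|\alpha(X)|\ll E$ for $\alpha\in\Delta^Q$, and so $\dist(X,\aaa_Q^\theta)\ll E$.
\end{proof}

We shall twice use the following fact \cite{KT}. If $U$ is a ball in $\Q_v^n$ and $h\ne0$ is a polynomial of bounded degree, then
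\begin{equation}\label{good}
\vol\{u\in U:|h(u)|\le\epsilon\sup\nolimits_U|h|\}\ll\epsilon^c .
\end{equation}

\begin{lemma}\label{boundary}\leavevmode
\begin{enumerate}
\item For $\gamma\in\tild M_P(\Q)$, the number of $G(\Q_S)$-conjugacy classes meeting $\gamma N_P(\Q_S)$ is bounded independently of $\gamma$.
\item Let $V\subset G$ be a unipotent subgroup, and let $U_\epsilon\subset V(\Q_S)$ be the ball of radius $\epsilon\le1$ in exponential coordinates. The set of $u\in U_1$ such that $\one_\OO$ is not constant on $yuU_\epsilon$ has measure $\ll\epsilon^c$, uniformly in $y\in\tild G(\Q_S)$ and in $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work at one place $v$.

(1) The semisimple part of $\gamma n$ is conjugate to $\gamma_s$ under $N_P(\Q_v)$. So the number is at most the number of unipotent classes in $G_{\gamma_s}^{\rm sc}(\Q_v)$. This is finite, and there are only finitely many simply connected $\Q_v$-groups of bounded dimension.

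(2) Apply the theorem of Tarski--Seidenberg or of Macintyre \cite{Mci} to the set of conjugate pairs $(y,y')$. There are finitely many regular functions $h_i$ on $\tild G\times\tild G$ and an integer $n$ such that conjugacy of $y$ and $y'$ depends only on the images of the $h_i(y,y')$ in $\Q_v/(\Q_v^\times)^n$. Fix $y'\in\OO$. Each $h(u)=h_i(yu,y')$ is a polynomial of bounded degree. If $h=0$, or if $|h(u)|>C\epsilon\sup_{U_1}|h|$, then its image in $\Q_v/(\Q_v^\times)^n$ is constant on $uU_\epsilon$. Now use \eqref{good}.
\end{proof}

\begin{lemma}\label{difference}
Let $\tild P\subsetneq\tild P'$, let $X$ be $P'$-positive, and put $\tau=\min\{\alpha(X):\alpha\in\Delta^{P'}\setminus\Delta^P\}$. For $f\in\CCC^1$ and $u$ in a compact set,
\[
\int_\K\sum_\cc\big|k_{\tild P',\cc}-k_{\tild P,\cc}\big|(e^Xuk)\,dk\ll e^{2\rho(X)-c\tau}\norm f .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{major} and \ref{bruhat} we may assume that $\tau$ is large. The same lemmas dispose of the terms of $k_{\tild P',\cc}$ with $\gamma\notin\tild P$, because $\Delta^{Q(w)}\not\subset\Delta^P$ for their Bruhat cells. The other terms are indexed by $\tild M_P(\Q)V(\Q)$, where $V=N_P\cap M_{P'}$. Multiplication by $V(\Q)$ does not change the coarse class.

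Fix $\gamma\in\tild M_P(\Q)$, $n'\in N_{P'}(\A)$, $k$ and $\OO$. Put $y=e^{-X}\gamma n'e^X$ and, for $v\in V(\A)$,
\[
h(v)=f(k^{-1}u^{-1}yvuk)\,\one_\OO((yv)_S),\qquad h^*(v)=f^\flat(k^{-1}u^{-1}yv).
\]
Let $\Lambda=e^{-X}V(\Q)e^X$, and normalize the measure on $V(\A)$ so that $\Lambda$ has covolume $1$. We claim that
\begin{equation}\label{riemann}
\Big|\sum_{\nu\in\Lambda}h(\nu)-\int h\Big|\ll e^{-c\tau}\int h^* .
\end{equation}

Let $\mathcal D_0$ be a bounded fundamental domain for $V(\Q)\bs V(\A)$, and let $\lambda$ be a central cocharacter of $M_P$ that is positive on $V$. For every positive integer $t$,
\[
\mathcal D=e^{-X}\lambda(t)\mathcal D_0\lambda(t)^{-1}e^X
\]
is a fundamental domain for $\Lambda$. Take $t\asymp e^{c\tau}$ to be a fixed sufficiently divisible integer, times a power of the product of $2$ and the primes in $S$. The roots in $V$ are at least $\tau-C$ on $X$. So for small $c$, the $S$-component of $\mathcal D$ lies in $U_\epsilon$ with $\epsilon\ll e^{-c\tau}$. Moreover the finite component of $k^{-1}u^{-1}\mathcal Duk$ lies in $K$.

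Let $B$ be the set of $v$ such that $\one_\OO$ is not constant on $(yv)_SU_\epsilon$. By Lemma~\ref{major}, the left side of \eqref{riemann} is at most
\[
\int\sup_{d\in\mathcal D}|h(vd^{-1})-h(v)|\,dv\ll\int(\epsilon+\one_B)\,h^* .
\]
Average the last integral over right translation by $U_1$. This changes $h^*$ by a bounded factor, so Lemma~\ref{boundary}(2) gives \eqref{riemann}.

Now sum over the boundedly many $\OO$ that occur for a given $\gamma$. Then sum over $\gamma$, integrate over $n'$ and $k$, and apply Lemma~\ref{bruhat} to $f^\sharp$ and $\tild P$.
\end{proof}

The proof of the last lemma of this subsection is postponed to Section~\ref{sec:exp}.

\begin{lemma}\label{exponent}\leavevmode
\begin{enumerate}
\item We have $\Xi\ll\hh^{-c}$, and $\hh^{-C}$ is integrable on $\ZZ\bs\GG$.
\item If $q_P<q<\infty$, then $\Xi_P\ll\hh^{-c}$, and $\hh^\epsilon\,\Xi_P\in L^q(\ZZ\bs\GG)$ for some $\epsilon>0$.
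\item The supremum \eqref{qP} is attained, and $2<q_P\le\infty$. It is finite if the derived group of $G$ is almost $\Q$-simple.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{L1}}

To obtain the dependence on $T$, we treat a slightly more general kernel. Fix a parabolic subset $\tild R$ and put
\[
k_\cc^{\tild R,T}(x)=\sum_{\tild P\subset\tild R}(-1)^{a_{\tild P}-a_{\tild R}}\sum_{\xi\in P(\Q)\bs R(\Q)}\hat\tau_{\tild P}^{\tild R}(H(\xi x)-T)\,k_{\tild P,\cc}(\xi x).
\]
We bound the integral of $\hh_X^c\sum_\cc|k_\cc^{\tild R,T}|$ over the $x\in R(\Q)\bs\GG$ with $H(x)\perp\aaa_{\tild R}$. The estimate of the theorem is the case $\tild R=\tild G$.

Insert \eqref{partition} into the term of $\tild P$ and unfold. We are reduced to a fixed $Q\subset R$ and to points $x=pe^Xk$, with $X\perp\aaa_{\tild R}$ and with $\alpha(X)$ bounded for $\alpha\in\Delta^Q$. At such a point, the $\tild P$ with $Q\subset P\subset R$ and
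\[
\tau_Q^P(X-T_1)\,\hat\tau_{\tild P}^{\tild R}(X-T)=1
\]
form an interval $\tild P_1\subset\tild P\subset\tild P_2$, which we may assume nonempty. The vector $X$ is $P_2$-positive. Put
\[
\Sigma=\int_\K\sum_\cc\Big|\sum_{\tild P_1\subset\tild P\subset\tild P_2}(-1)^{a_{\tild P}}k_{\tild P,\cc}(pe^Xk)\Big|\,dk .
\]
In view of \eqref{heights}, it suffices to show that $\Sigma\ll e^{2\rho(X)-c\norm X}\norm f$.

All the terms are left $N_{P_2}(\A)$-invariant. So we may replace $pe^X$ by $e^Xu$, with $u$ in a compact set. Lemma~\ref{bruhat}, applied to each term, gives $\Sigma\ll e^{2\rho(X)-c\norm{X-\theta X}}\norm f$. For each $\theta$-orbit in $\Delta^{P_2}\setminus\Delta^{P_1}$, we can instead group the $\tild P$ in pairs that differ by this orbit, and apply Lemma~\ref{difference}. Together these bounds give
\[
\Sigma\ll e^{2\rho(X)-cE}\norm f,\qquad E=1+\norm T+\norm{X-\theta X}+\sum_{\alpha\in\Delta^{P_2}\setminus\Delta^{P_1}}|\alpha(X)| .
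\]

It remains to see that $\norm X\le CE$. Let $X'$ be the projection of $X$ to $\aaa_0^\theta$. Then $X'\in\aaa_0^R$, $\norm{X-X'}\le CE$ and $\varpi_\alpha^R(X')=\tild\varpi_\alpha^R(X)$. There are three kinds of $\alpha\in\Delta^R$.
\begin{itemize}
\item If $\alpha\in\Delta^{P_2}\setminus\Delta^{P_1}$, or if the orbit of $\alpha$ meets $\Delta^Q$, then $|\alpha(X')|\le CE$.
\item For the other $\alpha\in\Delta^{P_1}$ we have $\alpha(X')\ge-CE$, and $\varpi^R_\alpha(X')\le CE$ by the minimality of $P_1$.
\item If $\alpha\notin\Delta^{P_2}$, then $\varpi^R_\alpha(X')\ge-CE$, and $\alpha(X')\le CE$ by the maximality of $P_2$.
\end{itemize}
In every case $\alpha(X')\varpi_\alpha^R(X')\le CE\norm{X'}$. Since $\norm{X'}^2$ is a positive combination of these products, $\norm{X'}\le CE$. This proves the estimate.

Finally, the identity of \cite[\S2]{A81} and \cite[Chapter 2]{LW} gives
\[
k_\cc^T(x)=\sum_{\tild R}\ \sum_{\xi\in R(\Q)\bs G(\Q)}\Gamma_{\tild R}(H(\xi x),T)\,k_\cc^{\tild R,0}(\xi x).
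\]
Here $\Gamma_{\tild R}(\cdot,T)$ is a bounded compactly supported function on $\aaa_{\tild R}$, whose integral is a polynomial in $T$ of degree $a_{\tild R}$. For $Z\in\aaa_{\tild R}$ we have $k_\cc^{\tild R,0}(e^Zx)=e^{2\rho(Z)}k_\cc^{\tild R,0}(x)$. The estimate just proved lets us integrate term by term, and $J_\cc^T(f)$ is a linear combination of these polynomials. \qed

\section{Proofs of Theorems \ref{sharp}(1) and \ref{simple}}

\subsection{Reduction to a compact set}

\begin{lemma}\label{compact}
For $f\in\CCC^1$,
\[
\sum_\cc\int_{X_G}\big|k_\cc^T-\one_{X_G(L)}k_{\tild G,\cc}\big|\ll L^{-c}\norm f+(\log L)^r\sum_{\tild P\ne\tild G}\norm f_{\Xi_P}.
\]
\end{lemma}

\begin{proof}
Theorem~\ref{L1} bounds the integral outside $X_G(L)$. Inside $X_G(L)$ we estimate the terms with $\tild P\ne\tild G$ separately. After unfolding we integrate over the points \eqref{siegel} with $\hat\tau_{\tild P}(X-T)=1$. By \eqref{heights}, all the $\varpi_\alpha(X)$ are at most $O(\log L)$. For $\alpha\notin\Delta^P$ their orbit sums are bounded below, so $|\varpi_\alpha(X)|\ll\log L$ for these $\alpha$. Lemma~\ref{cone} gives $\norm X\ll\log L$. Now use Lemma~\ref{major} and the first bound of Lemma~\ref{bruhat}.
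\end{proof}

\subsection{Proof of Theorem \ref{sharp}(1)}

Decompose $f\in\CCC_{w_{\tild G}}$ as in \eqref{dyadic}. We claim that
\begin{equation}\label{nonell}
\int_{X_G(L)}\sum_{\gamma\text{ non-elliptic}}|f_j(x^{-1}\gamma x)|\,dx\ll(j+\log L)^r\sum_{\tild P\ne\tild G}\norm{f_j}_{\Xi_P}.
\end{equation}
The left side is at most the sum over $\tild P=\tild MN\ne\tild G$ of
\[
\int_{M(\Q)\bs\MM}\int_{N(\A)}\int_\K\one_{X_G(L)}(mn)\sum_{\substack{\gamma\in\tild M(\Q)\\ d_P(\gamma)\ne0}}|f_j(k^{-1}n^{-1}m^{-1}\gamma mnk)|\,dk\,dn\,dm .
\]
Put $y=m^{-1}\gamma m$ and $d=d_P(\gamma)\in\Q^\times$, and define $n'$ by $n^{-1}yn=yn'$. On the graded pieces of the central series of $N$, the map $n\mapsto n'$ is $1-\Ad(y)^{-1}$. So it is a bijection of $N(\A)$ with Jacobian $|d|_\A=1$. Moreover the coordinates of $n$ are fixed polynomials in $d^{-1}$ and in the coordinates of $n'$ and $\Ad(y)^{\pm1}$.

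If the term of $\gamma$ is nonzero, then $\hh(yn')\ll e^j$, and hence $\hh(y),\hh(n')\ll e^{Cj}$. By the product formula,
\[
\prod_v\max(1,|d|_v^{-1})=\prod_v\max(1,|d|_v)\ll e^{Cj}.
\]
Therefore $\hh(n)\ll e^{Cj}$, and $\hh_X(m)\ll Le^{Cj}$. Take $m$ in a Siegel set of $M$, so that $m=e^Xu$ with $X$ $P$-positive and $u$ bounded. Applying \eqref{heights} to $n_we^X$ for all $w\in W$, we find $\norm X\ll j+\log L$.

We keep only this condition on $m$, and change the variable to $n'$. By Lemma~\ref{major} the integral is
\[
\ll\int e^{-2\rho_0^P(X)}e^{-2\rho_P(X)}\sum_{\gamma\in\tild M(\Q)}\int_{N(\A)}f_j^\sharp(e^{-X}\gamma ne^X)\,dn\,dX,
\]
where $X$ is $P$-positive and $\norm X\ll j+\log L$. The first bound of Lemma~\ref{bruhat} gives \eqref{nonell}.

For fixed $L$, the bounds \eqref{nonell} are summable in $j$, and so are the bounds for the parabolic terms in the proof of Lemma~\ref{compact}. So the series that define the non-elliptic kernels of $f$ converge absolutely almost everywhere, and these kernels are the sums of those of the $f_j$.

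Now apply Lemma~\ref{compact} and \eqref{nonell} to $f_j$ with $L=e^{Cj}$. Since $\Xi_P$ is bounded below by a power of $\hh$, we can choose $C$ so large that $L^{-c}\norm{f_j}\ll\norm{f_j}_{\Xi_P}$. Summing over $j$ gives the bound $\norm f_{w_{\tild G}}$. The assertion about $\CCC^p$ follows from Lemma~\ref{exponent}(2). \qed

\subsection{Proof of Theorem \ref{simple}}

By Lemma~\ref{exponent}, the weights $\Xi$, $w_{\tild G}$ and $\Xi_P$ for $P\ne G$ are all $\ll\hh^{-c}$, and $p_1$ exists for any $\delta>0$. In particular,
\[
\mathcal E(f_j^\sharp)+\sum_{\tild P\ne\tild G}\norm{f_j}_{\Xi_P}\ll e^{-cj}\norm{f_j}.
\]
For (1) and (2) it suffices to prove the bound $e^{-\delta j}\norm{f_j}$ for each piece $f_j$ in \eqref{dyadic}.

(1) By Theorem~\ref{sharp}(1), only the singular classes remain, and we may take $\omega=1$. Fix a prime $\ell$ at which $G$ splits and $\K_\ell$ is hyperspecial and $\theta$-stable. The functions $k\mapsto\disc(y_\ell k)$ are nonzero elements of a fixed finite dimensional space of regular functions on the adjoint group. For $i\ge1$ put
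\[
B_i=\big\{y\in\tild\GG:|\disc(y_\ell)|_\ell\le\ell^{-i}\max_{k\in\K_\ell}|\disc(y_\ell k)|_\ell\big\}.
\]
This set contains all conjugates of the singular rational elements. By finite dimensionality, it is right invariant under the principal congruence subgroup of $\K_\ell$ of level $\ell^{i+C}$.

Let $\kappa:\Z_\ell^d\to\K_\ell$ be a product of root subgroups with Zariski dense image in the derived group. By \eqref{good} and the equivalence of norms, the set of $t$ with $y\kappa(t)\in B_i$ has measure $\ll\ell^{-ci}$, uniformly in $y$. Put
\[
\phi=f_j^\sharp,\qquad h=\phi\one_{B_i},\qquad h'(y)=\int h(y\kappa(t))\,dt .
\]
Then $0\le h'\ll\ell^{-ci}\phi$. Since $\kappa(t)$ comes from $G^{\rm sc}$, we have $\tild\RR(h)\Pi=\tild\RR(h')\Pi$. The operator $\Pi$ preserves positivity, so
\[
k_h^{\ab}\ll\ell^{-ci}k_\phi^{\ab}\ll\ell^{-ci}\norm{f_j}.
\]
Lemmas \ref{major} and \ref{mixing}(2) now give
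\[
\int_{X_G(L)}\sum_{\gamma\text{ singular}}|f_j(x^{-1}\gamma x)|\,dx\ll\int_{X_G(L)}k_h\ll\big(\ell^{-ci}+L^C\ell^{Ci}e^{-cj}\big)\norm{f_j}.
\]
Take $L\asymp\ell^i\asymp e^{\epsilon j}$ with $\epsilon$ small, and apply Lemma~\ref{compact}.

(2) Put
\begin{equation}\label{average}
f^\K(y)=\int_\K\omega(k)f(k^{-1}yk)\,dk .
\end{equation}
This averaging changes neither $J_{\ab}(f)$ nor $\int_{X_G(L)}k_f$. The function $h=f_j^\K$ is right invariant under a fixed open subgroup, and its derivatives of bounded order are $\ll f_j^\sharp$. Use in turn Lemma~\ref{compact}, Lemma~\ref{mixing}(2), and the bound $|k_h^{\ab}|\ll\norm{f_j}$ outside $X_G(L)$. We get
\[
J^T(f_j)-J_{\ab}(f_j)\ll\big(L^{-c}+L^Ce^{-cj}\big)\norm{f_j}.
\]
With $L\asymp e^{\epsilon j}$, this shows that $J^T-J_{\ab}$ extends to $\CCC_{\hh^{-\delta}}$. By (1), so does $J_{\re}-J_{\ab}$.

(3) It remains to see that $J_{\ab}$ is not continuous for $\CCC^p$, $p>1$, unless it is zero. Suppose that $J_{\ab}(f)=1$ with $f$ compactly supported. Average $n$ left translates of $f$ by elements of $G^{\rm sc}(\A)$, chosen so that the supports are disjoint modulo $\ZZ$. The value of $J_{\ab}$ stays $1$, while each seminorm of $\CCC^p$ is multiplied by $n^{1/p-1}$. \qed

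\section{The critical exponent}\label{sec:exp}

\subsection{Proof of Lemma \ref{exponent}}

(3) The functions $\sa\ge\sbb_P$ are linear on each Weyl chamber, and $\sa$ is a norm modulo the central cocharacters. In particular $q_P>2$. If $\sbb_P$ vanishes at a non-central real point, it vanishes at an integral one. Otherwise $\sa/\sbb_P$ attains its maximum at an integral point, and only finitely many $\mu$ modulo the centre give a larger value in \eqref{qP} than this point does. In the almost simple case $N_P$ meets every absolutely simple factor nontrivially. Its roots then span the same space as all the roots, so $\sbb_P$ has no non-central zero.

(1), (2) Let $g\in G(\Q_v)$ have Cartan projection $\lambda$, normalized with logarithms to the base $b$. Here $b=\ell$ at a prime $\ell$ and $b=e$ at $\infty$. Harish-Chandra's estimate is
\[
\Xi_v(g)\ll(1+\sa(\lambda))^Cb^{-\sa(\lambda)/2},
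\]
and the Haar density in Cartan coordinates is $\ll b^{\sa(\lambda)}$. At the unramified primes both constants are uniform, by Macdonald's formulas \cite{Mac}.

The local Iwasawa projection of $\K_vg$ lies in the convex hull of the Weyl orbit of $\lambda$ (Kostant's theorem, and \cite[(4.4.4)]{BT}). The local half sum of positive roots differs from $\rho_P$ by the half sum for $M_P$. The latter is at most $(\sa-\sbb_P)/2$ in absolute value. Hence
\[
\Xi_P(g)\ll(1+\sa(\lambda))^C\max_\mu b^{-\sbb_P(\mu)/2},
\]
where $\mu$ runs over the Weyl orbit of $\lambda$.

At an unramified prime, $\lambda$ is a cocharacter and $\hh_\ell(g)\le\ell^{\sa(\lambda)}$. If $\lambda$ is central, all our local factors equal $1$. Otherwise, with $\eta=q/q_P-1>0$,
\[
\sa(\mu)-q\,\sbb_P(\mu)/2\le-1-\eta\big(1+\sa(\lambda)\big).
\]
So for small $\epsilon$ the local integral of $(\hh^\epsilon\Xi_P)^q$ modulo the centre is $1+O(\ell^{-1-\eta})$, and the Euler product converges. At the remaining places the local integral converges, because $2\sa\le q_P\sbb_P$ on real points. The integrability of $\hh^{-C}$ follows in the same way. The displayed estimates also give $\Xi_v\ll\hh_v^{-c}$ and $\Xi_{P,v}\ll\hh_v^{-c}$, with constant $1$ at all large primes. \qed

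\subsection{Proof of Theorem \ref{sharp}(2)}

The function $|k^T_\cc|$ does not depend on $\omega$, so let $\omega=1$. Choose $\tild P=\tild MN$ and $\mu$ at which $q_{\tild G}$ is attained. Since $q_P$ increases with $P$, we may assume that $\tild P$ is a maximal proper parabolic subset. Write $\sa=\sa(\mu)$ and $\sbb=\sbb_P(\mu)$. Let $\tild\varpi=\tild\varpi_\alpha$ for $\alpha\notin\Delta^P$. For compactly supported $f\ge0$, let $\mathcal J(f)$ be the sum of the $J_\oo^T(f)$ over the regular non-elliptic $\oo$.

\emph{Step 1: a lower bound for $\mathcal J$.} Let $\gamma\in\oo$ be regular, with connected centralizer $G_\gamma$. Let $\tild M_1$ be the centralizer in $\tild G$ of the split part of $G_\gamma$. We recall from \cite[\S8]{A78} and \cite[Chapter 9]{LW} that
\[
J_\oo^T(f)=\iota(\gamma)^{-1}\int_{A_{\tild M_1}G_\gamma(\Q)\bs\GG}f(x^{-1}\gamma x)\vol\mathcal P(x)\,dx\ \ge0 .
\]
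Here $\iota(\gamma)$ is the index of $G_\gamma(\Q)$ in the full centralizer, and is bounded. The polytope $\mathcal P(x)\subset\aaa_{\tild M_1}$ is the convex hull of the projections of $T_{P_1}-H_{P_1}(x)$, where $\tild P_1$ runs over all parabolic subsets with Levi subset $\tild M_1$ and $T_{P_1}$ is the usual Weyl translate of $T$. Both sides are polynomials in $T$, so the regularity required of $T$ does not depend on $f$.

Suppose that $\gamma\in\tild M(\Q)$, and write $x=mnk$. The facet of $\mathcal P(x)$ attached to $\tild P$ is the corresponding polytope for $\tild M$ and $m$. Let $U$ be a small neighbourhood of $1$ in $A_{\tild M}M(\Q)\bs\MM$. For $T$ sufficiently regular no truncation takes place on $U$. So the volume of the facet is at least $\int_{A_{\tild M_1}/A_{\tild M}}\one_U(am)\,da$. The width of $\mathcal P(x)$ perpendicular to the facet is a constant multiple of
\[
v(n)=\tild\varpi(T_P-T_{\overline P})+\tild\varpi(H_{\overline P}(n))\ge1 .
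\]
By convexity, $\vol\mathcal P(x)$ is at least a constant times the product of these two quantities. Also, $\oo$ contains boundedly many $M(\Q)$-conjugacy classes in $\tild M(\Q)$, because $\gamma$ lies in boundedly many parabolic subsets. Therefore
\begin{equation}\label{lower}
\mathcal J(f)\gg\int_U\sum_{\gamma\in\tild M(\Q)\text{ regular}}\ \int_{N(\A)}\int_\K f(k^{-1}n^{-1}m^{-1}\gamma mnk)\,v(n)\,dk\,dn\,dm .
\end{equation}
The intertwining integral $\int_{N(\A)}e^{-Cv(n)}dn$ converges for large $C$. Hence
\begin{equation}\label{smallv}
\vol\{n\in N(\A):v(n)\le t\}\ll e^{Ct}.
\end{equation}

\emph{Step 2: rational points in a double coset.} We may take $\mu$ to be a cocharacter of a maximal $\Q$-torus of $M$. Let $B$ be large, and let $\ell\ne\ell'$ be primes in $[B,2B]$ that split completely in the splitting field of this torus. We view $\mu$ as a cocharacter over $\Z_\ell$ and over $\Z_{\ell'}$, and put
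\[
g=\mu(\ell)_\ell\cdot\mu(\ell')_{\ell'}^{-1}\in M(\A_f).
\]
Since $\ell\asymp\ell'$, a bounded element of $A_M$ moves $g$ to some $g'\in M(\A)^1$. Put $K_M=\K_f\cap M(\A_f)$ and $\mathcal B=\mathcal U_\infty K_Mg'K_M$, where $\mathcal U_\infty$ is a fixed compact neighbourhood of $1$ in $M(\R)^1$. Then $\vol\mathcal B\asymp B^{2(\sa-\sbb)}$.

The function $\Psi(z)=\sum_{\gamma\in M(\Q)}\one_{\mathcal B}(\gamma z)$ has integral $\vol\mathcal B$ over $M(\Q)\bs M(\A)^1$. For a small neighbourhood $\mathcal U$ of $1$ the sets $\mathcal U\gamma z$ are disjoint, so $\Psi\ll\vol(\mathcal U\mathcal B)\ll\vol\mathcal B$ everywhere. The quotient has finite volume. Hence a fixed compact set carries half of the integral, and $\Psi(z)\gg\vol\mathcal B$ at one of its points.

We now make these rational points regular. The function $\disc$ does not vanish identically on $\tild M$, since the conjugates of $\tild P$ cover $\tild G$ over $\overline\Q$. So the functions $m\mapsto\disc(\gamma m\delta_0)$ are nonzero elements of a fixed finite dimensional space. As $M(\Q)$ is Zariski dense, there is a fixed finite subset of $M(\Q)$ on which none of them vanishes identically. Thus, for a fixed compact $\Omega\subset M(\A)^1$,
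\begin{equation}\label{count}
\#\{\gamma\in\tild M(\Q)\cap\mathcal B\Omega\delta_0:\gamma\text{ regular}\}\gg B^{2(\sa-\sbb)} .
\end{equation}

\emph{Step 3: the test functions.} Choose a finite set $S_1$ of places outside which all the data, including $\Omega$ and $U$, are unramified. Choose a compactly supported test function $\varphi\ge0$ at $S_1$ that equals $1$ on a large compact set. Neither choice depends on $B$. Let
\[
f_{\ell,\ell'}=\varphi\otimes\one_{\K^{S_1}g\K^{S_1}\delta_0}.
\]
The set of $n\in N(\Q_\ell)$ with $\mu(\ell)n\in\K_\ell\mu(\ell)\K_\ell$ contains $\mu(\ell)^{-1}N(\Z_\ell)\mu(\ell)\cdot N(\Z_\ell)$. This has volume $\ell^{\,b_+}$, where $b_+$ is the sum of the positive $\langle\alpha,\mu\rangle$ with $\alpha$ in $N$. At $\ell'$ the corresponding exponent is $\sbb-b_+$.

Let $\gamma$ be as in \eqref{count} and let $m\in U$. By the change of variable $n\mapsto n'$ used for \eqref{nonell}, the factor $f_{\ell,\ell'}(k^{-1}n^{-1}m^{-1}\gamma mnk)$ equals $1$ for all $k$ on a set of $n$ of volume $\gg B^\sbb$. If $\sbb>0$, then \eqref{smallv} shows that $v(n)\gg\log B$ on half of this set. So \eqref{lower} gives
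\[
\mathcal J(f_{\ell,\ell'})\gg B^{2\sa-\sbb}(1+\sbb\log B).
\]

Let $f_B$ be the sum of the $f_{\ell,\ell'}$. By Chebotarev's theorem it has $\asymp B^2/\log^2B$ terms. Modulo $\ZZ$ their supports have volume $\ll B^{2\sa}$, and no point lies in more than two of them. So each seminorm of $\CCC^p$ is $\ll\nu_B=(B^{2+2\sa}/\log^2B)^{1/p}$ at $f_B$. With $q$ conjugate to $p$,
\[
\mathcal J(f_B/\nu_B)\gg B^{(2+2\sa)/q-\sbb}\,(\log B)^{-2/q}\,(1+\sbb\log B).
\]
If $q<q_{\tild G}$, the power of $B$ is positive. If $q=q_{\tild G}$, it is zero, but then $\sbb>0$ and $q>2$. In both cases the right side tends to infinity. \qed

\section{The spectral side}\label{sec:spec}

We take $T$ to be Arthur's point $T_0$ and drop it from the notation. For compactly supported $f$, the spectral expansion \cite[\S14.3]{LW} writes $J(f)$ as a finite linear combination of the terms
\begin{equation}\label{specterm}
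\sum_{\sigma\in\Pi_{\rm disc}(M)}\int_{i\aaa_{\tild L}^*}\trace_\sigma\big(\mathcal M_{\tild L}(P,\nu)\,\tild\pi_{\tild w,\nu}(f)\big)\,d\nu .
\end{equation}
Here $\tild L$ is a Levi subset, $M\subset L$ is the Levi factor of $P$, and $\tild w\in W^{\tild L}(M)_{\rm reg}$. The representation $\pi_\nu$ is unitarily induced from the discrete spectrum of $M$, twisted by $\nu$. It extends to the unitary twisted representation $\tild\pi_{\tild w,\nu}$, by means of the intertwining operator $M_{P|\tild wP}$. The operator $\mathcal M_{\tild L}(P,\nu)$ commutes with $\K$, and $\trace_\sigma$ is the trace of the diagonal block belonging to $\sigma$. The term with $M=G$ is the trace $J_{\rm disc}(f)$ of $\tild\RR(f)$ on the discrete spectrum.

We need the absolute convergence theorem of M\"uller and Wakatsuki \cite[\S11]{MW}, which builds on \cite{FLM}. Since $\tild\pi_{\tild w,\nu}(\delta_0)$ is unitary, it can be stated without $\tild w$ and $\omega$. For every open compact subgroup $K'$, the integral of trace norms
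\begin{equation}\label{MWbound}
\int_{i\aaa_{\tild L}^*}\norm{\mathcal M_{\tild L}(P,\nu)\pi_\nu(\varphi)}_{\rm tr}\,d\nu
\end{equation}
is bounded, for bi-$K'$-invariant $\varphi$ on $\GG$, by the $L^1$ norms of finitely many derivatives of $\varphi$.

We say that a part of the spectral side \emph{converges absolutely} on a space if the sum-integral of the absolute values of its traces is bounded by a continuous seminorm on that space. Let $J'_{\rm spec}$ be the spectral side with the characters of $G$ omitted, and let $J_{\rm ell}$ be the sum of the $J_\cc$ over all elliptic classes.

\begin{theorem}\label{spectral}\leavevmode
\begin{enumerate}
\item The term \eqref{specterm} with $M\ne G$ converges absolutely on $\CCC_{\Xi_P}$. Consequently $J_{\rm ell}-J_{\rm disc}$ extends continuously to $\CCC^p$ if $p/(p-1)>q_P$ for all $P\ne G$.
\item Suppose that the derived group is almost $\Q$-simple. Then for some $\delta>0$ the sum $J'_{\rm spec}$ converges absolutely on $\CCC_{\hh^{-\delta}}$, and for all $f$ in that space
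\[
(J_{\re}-J_{\ab})(f)+\sum_{\cc\text{ not regular elliptic}}J_\cc(f)=J'_{\rm spec}(f).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The traces do not change if we replace $f$ by the average $h=f^\K$ of \eqref{average}. We have $h(ky)=\omega(k)h(yk)$ for $k\in\K$. So $h$ is bi-invariant under a fixed $K'$, and its left derivatives along $\K_\infty$ are right derivatives. The left action of the Casimir operator $\Omega_G$ is also a right derivative. Hence any power of the elliptic operator $2\Omega_{\K_\infty}-\Omega_G$, applied on the left, sends $h$ to $h*D$ for a fixed $D$. A parametrix on the left gives
\[
h=\varphi_1*(h*D)+\varphi_2*h .
\]
Here $\varphi_1,\varphi_2$ are fixed, compactly supported, bi-$K'$-invariant, and so often differentiable that \eqref{MWbound} is finite for them. It therefore suffices to bound the operator norms of $h$ and $h*D$ in the representations concerned, uniformly in $\nu$. Both functions are $\ll f^\sharp$.

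In a representation unitarily induced from $P$, Herz's majorization principle bounds these norms by a constant times $\int f^\sharp\,\Xi_P\ll\norm f_{\Xi_P}$. This gives the first assertion of (1). On $\ker\Pi$, Lemma~\ref{mixing}(1) applied to the pieces \eqref{dyadic} bounds them by a constant times $\norm f_{\hh^{-\delta}}$. This gives the first assertion of (2). The other assertions follow by density from the trace formula, Theorems \ref{sharp} and \ref{simple}, and Lemma~\ref{exponent}.
\end{proof}

\begin{theorem}\label{GLn}
Let $E$ be a number field, $G=\Res_{E/\Q}\GL(n)$ with $n\ge3$, and $p<2n/(2n-1)$. Then $J_{\rm ell}-J_{\ab}$ extends continuously to $\CCC^p$, and
\[
(J_{\rm ell}-J_{\ab})(f)+\sum_{\cc\text{ non-elliptic}}J_\cc(f)=J'_{\rm spec}(f),\qquad f\in\CCC^p,
\]
where the sum and the right side converge absolutely. If $\theta$ is induced by an automorphism of $E$, then $p_{\tild G}=2n/(2n-1)$, so the range is optimal.
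\end{theorem}

\begin{proof}
We take the standard $\K$ and follow the method of Oh \cite{Oh}. Let $\pi$ be a unitary representation of $\GL(n,\A_E)$ in which no group $\SL(n,E_v)$ fixes a nonzero vector. This applies to $\ker\Pi$, by strong approximation. It also applies to the representation induced from the trivial character of any $P\ne G$.

Let $M_1$ be the Levi subgroup whose blocks are the sets $\{i,n+1-i\}$. Each local factor $\SL(2,E_v)$ of $M_1$ lies in a subgroup $\SL(2,E_v)\ltimes E_v^2$, and $E_v^2$ fixes no nonzero vector. So this factor acts by a tempered representation \cite[Chapter V]{HT}, \cite{Oh}. Hence $\pi$ is tempered on $M_1$ over any finite set of places.

For $g\in\K a\K$ with $a$ diagonal and dominant, let $\xi(g)$ be the value at $a$ of the Harish-Chandra function of $M_1$. For unit vectors $u,u'$, temperedness bounds the mean of $|\langle\pi(k_1ak_2)u,u'\rangle|$ over $k_1,k_2\in\K\cap M_1(\A)$ by $\xi(a)$. The mean over $k_1,k_2\in\K$ then has the same bound. It follows that $\Xi_P\le\xi$ for $P\ne G$. It also follows that $\norm{\pi(h)}\le\int\phi\,\xi$ if $|h|\le\phi$ and $\phi$ is bi-$\K$-invariant.

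For a dominant cocharacter $\lambda$ of $\GL(n)$ put $\sbb'(\lambda)=\sum_{i\le n/2}(\lambda_i-\lambda_{n+1-i})$. The local factors of $\xi$ obey the estimate in the proof of Lemma~\ref{exponent}, with $\sbb'$ in place of $\sbb_P$. On the $k$-th fundamental coweight, $\sa=k(n-k)$ and $\sbb'=\min(k,n-k)$. Hence $\sa\le(n-1)\sbb'$, and $1+\sa\le n\sbb'$ for non-central $\lambda$. So for each $q>2n$ there is $\epsilon>0$ with $\hh^\epsilon\xi\in L^q(\ZZ\bs\GG)$.

By Minkowski's inequality, the $L^p$ norm of $f^\sharp$ modulo $\ZZ$ is bounded by a seminorm of $f$ in $\CCC^p$. Therefore $\int f^\sharp\xi$, $\norm f_{\Xi_P}$ and $\norm f_{w_{\tild G}}$ are all bounded by such seminorms. The first assertion now follows from Theorem~\ref{sharp}(1) and the proof of Theorem~\ref{spectral}.

Theorem~\ref{sharp}(2) then forces $q_{\tild G}\le2n$. If $\theta$ comes from an automorphism of $E$, the parabolic subgroup of type $(n-1,1)$ is $\theta$-stable. The cocharacter $(1,0,\dots,0)$ of one factor has $\sa=n-1$ and $\sbb_P=1$. So $q_{\tild G}=2n$.
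\end{proof}

\section{An application}\label{sec:app}

Let $G=\Res_{E/\Q}G'$, where $G'$ is split with almost simple derived group. Let $\varrho$ be a finite dimensional representation of the dual group of $G'$, nontrivial on its derived group. Enlarge $S$ so that all the data are unramified outside $S$.

For a place $v$ of $E$ not above $S$, of norm $Nv$, let $\phi_{v,k}$ be the spherical function whose Satake transform is the character of $\operatorname{Sym}^k\varrho$. The basic function is $\phi_{v,s}=\sum_kNv^{-ks}\phi_{v,k}$, and its trace on an unramified representation is the local $L$-factor. Fix a compactly supported test function $f_S$ at $S$, and put $f_s=f_S\otimes\prod_v\phi_{v,s}$. Let $\rho'$ be the half sum of the positive roots of $G'$, and put
\[
s_0=1+\max_\mu\langle\rho',\mu\rangle>1,
\]
where $\mu$ runs over the weights of $\varrho$. For real $s$, the product $\prod_v\phi_{v,s}$ is integrable exactly when $s>s_0$. So the $L^1$ theory applies in the half plane $\Re s>s_0$.

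\begin{theorem}
There is $s_1<s_0$ such that $J_{\re}(f_s)-J_{\ab}(f_s)$ continues holomorphically to $\Re s>s_1$. In this half plane all the other terms of the trace formula converge absolutely, and the identity of Theorem~\ref{spectral}(2) holds. In particular, if $G'$ is semisimple and simply connected and $\omega=1$, then $J_{\re}(f_s)$ is meromorphic for $\Re s>s_1$, with the same polar parts as
\[
\Big(\int f_S\Big)\prod_\mu\zeta_E^S\big(s-\langle\rho',\mu\rangle\big).
\]
\end{theorem}

\begin{proof}
The functions $\phi_{v,k}$ are nonnegative, by the Kato--Lusztig formula \cite{Kat}. Put $\Phi_\epsilon(g)=\int_\K e^{(2-\epsilon)\rho(H(kg))}dk$. Since $\Phi_0=1$ and $e^{\rho(H(kg))}\ll\hh(g)^C$, we have $\Phi_\epsilon\gg\hh^{-\delta}$ for small $\epsilon>0$. For real $s$, the definition of the Satake transform gives
\[
\int\Phi_\epsilon\prod_v\phi_{v,s}=\prod_\mu\zeta_E^S\big(s-(1-\epsilon)\langle\rho',\mu\rangle\big)
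\]
as an identity of Dirichlet series with nonnegative coefficients. It converges for $s>s_1=1+(1-\epsilon)(s_0-1)$. So the Dirichlet series defining $f_s$ converges normally in $\CCC_{\hh^{-\delta}}$ for $\Re s>s_1$, and $s\mapsto f_s$ is holomorphic there. Now apply Theorems \ref{simple} and \ref{spectral}. In the simply connected case the only automorphic character is the trivial one, and the last display with $\epsilon=0$ computes $J_{\ab}(f_s)$.
\end{proof}

\end{document}
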